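\documentclass[a4paper, 12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{mader}{Mader's Theorem}

\title{Double-critical graphs, Kempe chains\\ and complete minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A double-critical graph is a connected graph whose chromatic number
  drops by two whenever two adjacent vertices are deleted.
  Kawarabayashi, Pedersen and Toft showed that, for $k=6$ and $k=7$, a
  double-critical $k$-chromatic graph other than $K_k$ must be
  $6$-connected and have a $K_k$-minor. We give short, independent
  proofs of the two assertions. The minor is obtained by a single
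  construction from the Kempe chains between the common neighbours of
  two adjacent vertices. The only result quoted is Mader's classical
  edge bound, which serves to find a vertex of small degree.
\end{abstract}

\section{Introduction}
The \emph{Double-Critical Graph Conjecture} of Erd\H{o}s and
Lov\'asz~\cite{Erdos} asserts that every double-critical graph is
complete. It is easy for chromatic number at most four, and
Mozhan~\cite{Mozhan} and Stiebitz~\cite{Stiebitz} settled it for
chromatic number five. Kawarabayashi, Pedersen and Toft~\cite{KPT}
proposed a common weakening of this conjecture and Hadwiger's
Conjecture~\cite{Hadwiger}:
\begin{conjecture}
  If $G$ is double-critical and $\chi(G)=k$, then $G$ has a
  $K_k$-minor.
\label{conj:minor}
\end{conjecture}
Their main theorem states that Conjecture~\ref{conj:minor} holds for
$k=6$ and $k=7$, and that a non-complete double-critical graph of
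either chromatic number is $6$-connected. They establish the
connectivity by running through the pairs of colour patterns on a
separating set of four or five vertices. (This part of the theorem
also appears in a report of Lui~\cite{Lui}.) To find the minor, they
use a theorem of Mader~\cite{Mader} to obtain a vertex of degree at
most $2k-5$, and then run through the possible neighbourhoods of that
vertex. For $k=7$ this takes about ten pages, and one of the
neighbourhoods requires the $6$-connectivity.

Two later proofs of the existence of the minor likewise start from
Mader's Theorem. Albar and Gon\c{c}alves~\cite{AG} showed, with the
aid of a computer, that a $K_7$-minor is already forced when every
edge lies in five triangles, and they proved
Conjecture~\ref{conj:minor} for $k=8$. Rolek and Song~\cite{RS} proved
the conjecture for $k \leq 9$, without a computer for $k \leq 8$.
Theirs is the simplest earlier proof for $k=7$ known to us. It quotes
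the results of~\cite{KPT} on degrees, triangles and separating sets,
as well as a lemma of J{\o}rgensen~\cite{Jorgensen} on minors of small
dense graphs. It then analyses the components of $G-N[x]$, for the
vertices $x$ of small degree, by edge counts and several extremal
choices.

The purpose of this paper is to give a simpler proof of the whole of
the main theorem of~\cite{KPT}; we do not reprove the results on $K_8$
and $K_9$. The idea is to keep a $(k-2)$-colouring of $G-x-y$, for one
well-chosen edge $xy$, in hand while building the minor. If $x$ and
$y$ have exactly $k-2$ common neighbours, then any two of these lie in
a common Kempe chain. Once two suitable further neighbours of $x$ have
been found, it no longer matters which of the common neighbours are
adjacent. Thus neighbourhoods need not be classified, and neither
connectivity nor the components of $G-N[x]$ enter the argument.

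Section~\ref{sec:basic} contains the few elementary facts that we
need. They are known from~\cite{KPT}, and we prove them from the
definition. The construction of the minor is given in
Section~\ref{sec:kempe}. In Section~\ref{sec:connectivity} we prove
$6$-connectivity for all $k \geq 6$. Here the plan of reconciling two
colourings by means of a spare colour is that of~\cite{KPT}, but one
recolouring rule replaces the list of colour patterns. In
Sections~\ref{sec:six} and~\ref{sec:seven} the construction is applied
to $6$- and $7$-chromatic graphs.

\section{Notation}
\label{sec:notation}
Graphs are finite and simple, and our notation follows~\cite{KPT}.
Colourings are proper, and a $k$-colouring takes its colours from
$[k]=\{1,\ldots,k\}$. We write $N(x)$ for the set of neighbours of a
vertex $x$, and put $N[x]=N(x)\cup\{x\}$ and $G_x=G[N(x)]$. A vertex
is not counted among its own non-neighbours. For an edge $xy$, let
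\[
  A(xy) := N(x)\setminus N[y] \qquad\text{and}\qquad
  B(xy) := N(x)\cap N(y).
\]
These are the sets of non-neighbours and of neighbours of $y$ in
$G_x$, and so
\begin{equation}
  \deg(x) = |A(xy)|+|B(xy)|+1.
\label{eq:degree}
\end{equation}

A connected $k$-chromatic graph $G$ is \emph{double-critical} if
$G-x-y$ has a $(k-2)$-colouring for every edge $xy$. Giving $y$ a new
colour shows that $G-x$ is then $(k-1)$-colourable for every vertex
$x$. In particular, $G$ contains no $K_k$ unless $G=K_k$.

A set of vertices is \emph{connected} if it induces a connected
subgraph, and two disjoint sets are \emph{adjacent} if some edge joins
them. A graph has a \emph{$K_p$-minor} if it contains $p$ non-empty
connected sets that are pairwise disjoint and pairwise adjacent. We
use one result without proof.
\begin{mader}[\cite{Mader}]
  Let $p\in\{6,7\}$. A graph with $n\geq p$ vertices and no
  $K_p$-minor has at most $(p-2)n-\binom{p-1}{2}$ edges. In
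  particular, its minimum degree is at most $2p-5$.
\end{mader}

\section{Basic properties of neighbourhoods}
\label{sec:basic}
For the rest of the paper, $G$ is a non-complete double-critical
$k$-chromatic graph with $k\geq 6$.
\begin{proposition}
  If $xy$ is an edge of $G$, then every $(k-2)$-colouring of $G-x-y$
  uses all $k-2$ colours on $B(xy)$.
\label{prop:allColours}
\end{proposition}
\begin{proof}
  Suppose that the colour $i$ is absent from $B(xy)$, and let $I$ be
  the set of neighbours of $x$ of colour $i$. Then $I\cup\{y\}$ is
  independent. Giving this set the colour $k-1$, and $x$ the colour
  $i$, yields a $(k-1)$-colouring of $G$, a contradiction.
\end{proof}
Since no vertex is adjacent to a vertex of its own colour,
Proposition~\ref{prop:allColours} and~\eqref{eq:degree} give the
following.
\begin{corollary}
  For every edge $xy$ of $G$,
\begin{itemize}
\item[\textnormal{(a)}] $|B(xy)|\geq k-2$, that is,
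  $|A(xy)|\leq \deg(x)-k+1$, and
\item[\textnormal{(b)}] every vertex of $A(xy)$ has a non-neighbour in
  $B(xy)$.
\end{itemize}
\label{cor:AB}
\end{corollary}

\begin{proposition}
  Every vertex $x$ of $G$ has a neighbour $y$ with $|A(xy)|\geq 2$.
  Consequently, $\delta(G)\geq k+1$.
\label{prop:minDegree}
\end{proposition}
\begin{proof}
  By Corollary~\ref{cor:AB}~(a), $\deg(x)\geq k-1$. As $G$ contains no
  $K_k$, the vertex $x$ has two non-adjacent neighbours $y$ and $z$.
  By Corollary~\ref{cor:AB}~(b), $y$ has a non-neighbour $b\in B(xz)$.
  Now $z$ and $b$ are distinct vertices of $A(xy)$, and
  Corollary~\ref{cor:AB}~(a) gives $\deg(x)\geq k+1$.
\end{proof}

\begin{proposition}
  If $x$ is a vertex of $G$ with $N[x]\neq V(G)$, then
  $\chi(G_x)\leq k-3$.
\label{prop:chiGx}
\end{proposition}
\begin{proof}
  Let $u\notin N[x]$. If $N(u)\subseteq N(x)$, then a
  $(k-1)$-colouring of $G-u$ extends to $G$ by giving $u$ the colour
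  of $x$, which is impossible. Hence $u$ has a neighbour
  $v\notin N[x]$. In a $(k-2)$-colouring of $G-u-v$, all of $N[x]$ is
  coloured, and the colour of $x$ is absent from $N(x)$.
\end{proof}

\section{Kempe chains in double-critical graphs}
\label{sec:kempe}
Every minor found in this paper comes from the lemma below. Using
Kempe chains to supply the missing edges of a minor is an established
technique: see Rolek and Song~\cite{RSKempe} for contraction-critical
graphs, and Kriesell and Mohr~\cite{KM} for a general study. In
particular, the existence of the sets $X_3$, $X_4$, $X_5$ in the proof
is a special case of the result on cycles in~\cite{KM}, and a similar
splitting of a path occurs in~\cite[Lemma~3.3]{Eight}.
\begin{lemma}
  Let $xy$ be an edge of $G$ with $|B(xy)|=k-2$. Suppose that there
  are distinct vertices $b_1,b_2\in B(xy)$ and vertices
  $a_1,a_2\in A(xy)$ such that $a_i$ is adjacent to every vertex of
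  $B(xy)\setminus\{b_i\}$, for $i=1,2$. Then $G$ has a $K_6$-minor,
  and if $k\geq 7$, then $G$ has a $K_7$-minor.
\label{lem:kempe}
\end{lemma}
\begin{proof}
  Write $B(xy)=\{b_1,\ldots,b_{k-2}\}$ and fix a $(k-2)$-colouring of
  $G-x-y$. By Proposition~\ref{prop:allColours}, we may assume that
  $b_i$ has colour $i$ for every $i$. This forces $a_1$ to have colour
  $1$ and $a_2$ to have colour $2$. For $i\neq j$, let $H_{ij}$ be the
  component containing $b_i$ of the subgraph induced by the colours
  $i$ and $j$. This Kempe chain also contains $b_j$. Otherwise,
  interchanging its two colours would remove the colour $i$ from
  $B(xy)$, contrary to Proposition~\ref{prop:allColours}.

  The chain $H_{12}$ contains the disjoint edges $b_1a_2$ and
  $b_2a_1$. Extend them to a spanning tree of $H_{12}$, and delete an
  edge of the tree that separates them. This gives disjoint, adjacent,
  connected sets $X_1\supseteq\{b_1,a_2\}$ and
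  $X_2\supseteq\{b_2,a_1\}$.

  Let $P$ be a $(b_3,b_4)$-path in $H_{34}$. If $k=6$, delete any edge
  of $P$ to split $V(P)$ into adjacent connected sets $X_3\ni b_3$ and
  $X_4\ni b_4$. If $k\geq 7$, choose the edge as follows. For $i=3,4$,
  follow a $(b_5,b_i)$-path in $H_{5i}$ from $b_5$ until it first
  meets $P$, at $v_i$ say. The colour of $v_i$ lies in
  $\{5,i\}\cap\{3,4\}$, so it is $i$, and hence $v_3\neq v_4$. Split
  $P$ into $X_3\ni b_3$ and $X_4\ni b_4$ at an edge between $v_3$ and
  $v_4$. Let $X_5$ consist of the vertices preceding $v_3$ and $v_4$
  on the respective paths from $b_5$. Then $X_5$ contains $b_5$, is
  connected and avoids $P$. It is adjacent to both $X_3$ and $X_4$,
  since each of these contains one of $v_3$ and $v_4$.

  The sets $X_1$ and $X_2$ use only the colours $1$ and $2$, while the
  sets $X_j$ with $j\geq 3$ avoid these colours. Hence all the sets
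  are disjoint. For $j\geq 3$, the edges $a_2b_j$ and $a_1b_j$ join
  $X_j$ to $X_1$ and to $X_2$. Finally, each $X_i$ contains the common
  neighbour $b_i$ of $x$ and $y$. Thus $\{x\}$, $\{y\}$ and the four
  or five sets $X_i$ form the required minor.
\end{proof}

\section{Connectivity}
\label{sec:connectivity}
The result of this section is not used in the later ones.
\begin{theorem}
  For $k\geq 6$, a double-critical $k$-chromatic graph other than
  $K_k$ is $6$-connected.
\label{th:connected}
\end{theorem}
\begin{proof}
  Let $G$ be such a graph. By Proposition~\ref{prop:minDegree},
  $\delta(G)\geq 7$. So if $G$ is not $6$-connected, then $V(G)$ has a
  partition into a set $S$ with $|S|\leq 5$ and two non-empty,
  non-adjacent sets $V_1$ and $V_2$. Since $\delta(G)>|S|$, each of
  $V_1$ and $V_2$ spans an edge. Deleting the ends of an edge in
  $V_{3-i}$ shows that $G[V_i\cup S]$ has a $(k-2)$-colouring
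  $\varphi_i$, for $i=1,2$.

  Let $X$ be a largest subset of $S$ on which at least one of
  $\varphi_1$ and $\varphi_2$ is constant. By symmetry, we may assume
  that $\varphi_1$ is constant on $X$. Put $T=S\setminus X$. We claim
  that there is a set $Y$, either empty or a colour class of
  $\varphi_2|_T$, such that both colourings are injective on
  $T\setminus Y$.

  If $\varphi_2|_T$ has a class with at least two vertices, take it as
  $Y$. Then $|X|\geq|Y|\geq 2$, and so $|T\setminus Y|\leq 1$. Suppose
  therefore that $\varphi_2|_T$ is injective. If $\varphi_1|_T$ is
  injective too, take $Y=\emptyset$. Otherwise $\varphi_1|_T$ has a
  class $Z$ with $|X|\geq|Z|\geq 2$. As $|S|\leq 5$, this gives
  $|Z|=2$ and $|T\setminus Z|\leq 1$, and we let $Y$ consist of one
  vertex of $Z$. The claim follows.

  Both $X$ and $Y$ are independent. We may therefore give $Y$ the new
  colour $k-1$ in $\varphi_1$, and give $X$ the new colour $k-1$ in
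  $\varphi_2$. By the choice of $X$ and $Y$, each of the two resulting
  colourings partitions $S$ into $X$, $Y$ and singletons. After a
  permutation of $[k-1]$ in one of them they agree on $S$, and
  together they form a $(k-1)$-colouring of $G$, a contradiction.
\end{proof}

\section{The $6$-chromatic case}
\label{sec:six}
A vertex of the least degree allowed by
Proposition~\ref{prop:minDegree} always provides the configuration of
Lemma~\ref{lem:kempe}.
\begin{proposition}
  Suppose that $G$ has a vertex $x$ of degree $k+1$. Then $G$ has a
  $K_6$-minor, and if $k\geq 7$, then $G$ has a $K_7$-minor.
\label{prop:low}
\end{proposition}
\begin{proof}
  By Corollary~\ref{cor:AB}~(a), every vertex of $G_x$ has at most two
  non-neighbours in $G_x$. By Proposition~\ref{prop:minDegree}, some
  $y\in N(x)$ has exactly two, say $A(xy)=\{a_1,a_2\}$. Then
  $|B(xy)|=k-2$ by~\eqref{eq:degree}. Fix a $(k-2)$-colouring of
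  $G-x-y$ and, using Proposition~\ref{prop:allColours}, let $b_i$ be
  the vertex of $B(xy)$ with the same colour as $a_i$. The
  non-neighbours of $a_i$ in $G_x$ are then precisely $y$ and $b_i$.
  In particular, $a_1$ and $a_2$ are adjacent, so their colours differ
  and $b_1\neq b_2$. Hence Lemma~\ref{lem:kempe} applies.
\end{proof}

\begin{theorem}
  A double-critical graph of chromatic number $6$ has a $K_6$-minor.
\label{th:six}
\end{theorem}
\begin{proof}
  A counterexample $G$ is non-complete. It has $\delta(G)\geq 7$ by
  Proposition~\ref{prop:minDegree} and $\delta(G)\leq 7$ by Mader's
  Theorem. This contradicts Proposition~\ref{prop:low}.
\end{proof}

\section{The $7$-chromatic case}
\label{sec:seven}
For $k=7$ one more degree must be considered. The independent triple
in the next proof, with its private non-neighbours, is the starting
point of the case analysis in~\cite[Section~7]{KPT}. With
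Lemma~\ref{lem:kempe} available, nothing further about $G_x$ is needed.
\begin{proposition}
  If $k=7$ and $\delta(G)=9$, then $G$ has a $K_7$-minor.
\label{prop:nine}
\end{proposition}
\begin{proof}
  Let $x$ be a vertex of degree $9$. Since $x$ has minimum degree and
  $G$ is not complete, $N[x]\neq V(G)$. By
  Proposition~\ref{prop:chiGx}, the nine vertices of $G_x$ can be
  coloured with four colours, and so $G_x$ has an independent set
  $\{y,a_1,a_2\}$ of size three.

  By Corollary~\ref{cor:AB}~(a), every vertex of $G_x$ has at most
  three non-neighbours in $G_x$. By Corollary~\ref{cor:AB}~(b), $y$
  has a non-neighbour in $B(xa_1)$, and this is neither $a_1$ nor
  $a_2$. Thus $|A(xy)|=3$ and $|B(xy)|=5$. Likewise, each $a_i$ has a
  non-neighbour $b_i\in B(xy)$, so the non-neighbours of $a_i$ in
  $G_x$ are precisely $y$, $a_{3-i}$ and $b_i$. If $b_1=b_2$, then
  none of the three non-neighbours of $a_2$ in $G_x$ lies in
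  $B(xa_1)$, contrary to Corollary~\ref{cor:AB}~(b). Hence
  $b_1\neq b_2$, and Lemma~\ref{lem:kempe} applies.
\end{proof}

The final step covers at the same time the extension to larger
chromatic numbers that is deduced in~\cite{KPT}.
\begin{theorem}
  A double-critical graph of chromatic number $k\geq 7$ has a
  $K_7$-minor.
\label{th:seven}
\end{theorem}
\begin{proof}
  A counterexample $G$ is non-complete, and
  Proposition~\ref{prop:minDegree} and Mader's Theorem give
  $8\leq k+1\leq\delta(G)\leq 9$. So either $\delta(G)=k+1$, or $k=7$
  and $\delta(G)=9$. The first alternative contradicts
  Proposition~\ref{prop:low}, and the second contradicts
  Proposition~\ref{prop:nine}.
\end{proof}
Theorems~\ref{th:connected}, \ref{th:six} and~\ref{th:seven} together
contain the main theorem of~\cite{KPT}.

\begin{thebibliography}{13}

\bibitem{AG}
B.~Albar and D.~Gon\c{c}alves.
\newblock On triangles in $K_r$-minor free graphs.
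\newblock \emph{J. Graph Theory}, 88:154--173, 2018.
\newblock arXiv:1304.5468.

\bibitem{Erdos}
P.~Erd\H{o}s.
\newblock Problem 2.
\newblock In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)},
  page 361. Academic Press, New York, 1968.

\bibitem{Hadwiger}
H.~Hadwiger.
\newblock \"Uber eine Klassifikation der Streckenkomplexe.
\newblock \emph{Vierteljschr. Naturforsch. Ges. Z\"urich},
  88:133--142, 1943.

\bibitem{Jorgensen}
L.~K. J{\o}rgensen.
\newblock Contractions to $K_8$.
\newblock \emph{J. Graph Theory}, 18:431--448, 1994.

\bibitem{KPT}
K.~Kawarabayashi, A.~S. Pedersen, and B.~Toft.
\newblock Double-critical graphs and complete minors.
\newblock \emph{Electron. J. Combin.}, 17(1):\#R87, 2010.
\newblock arXiv:0810.3133.

\bibitem{KM}
M.~Kriesell and S.~Mohr.
\newblock Kempe chains and rooted minors.
\newblock arXiv:1911.09998, 2019.

\bibitem{Lui}
E.~Lui.
\newblock Double-critical graphs.
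\newblock Report, University of British Columbia, September 2008.
\newblock \url{https://oldwww.math.ubc.ca/Ugrad/NSERC/USRA-PDF/S08_lui.pdf}.

\bibitem{Mader}
W.~Mader.
\newblock Homomorphies\"atze f\"ur Graphen.
\newblock \emph{Math. Ann.}, 178:154--168, 1968.

\bibitem{Mozhan}
N.~N. Mozhan.
\newblock On doubly critical graphs with the chromatic number five.
\newblock \emph{Metody Diskretn. Anal.}, 46:50--59, 1987.

\bibitem{RSKempe}
M.~Rolek and Z.-X. Song.
\newblock Coloring graphs with forbidden minors.
\newblock \emph{J. Combin. Theory Ser. B}, 127:14--31, 2017.
\newblock arXiv:1606.05507.

\bibitem{RS}
M.~Rolek and Z.-X. Song.
\newblock Clique minors in double-critical graphs.
\newblock \emph{J. Graph Theory}, 88:347--355, 2018.
\newblock arXiv:1603.06964.

\bibitem{Stiebitz}
M.~Stiebitz.
\newblock $K_5$ is the only double-critical $5$-chromatic graph.
\newblock \emph{Discrete Math.}, 64(1):91--93, 1987.

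\bibitem{Eight}
\emph{$8$-connectivity of contraction-critical graphs}.
\newblock Preprint, arXiv:2612.20915, 2026.

\end{thebibliography}

\end{document}
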